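\documentclass[12pt]{amsart}
\usepackage[textwidth=16cm, textheight=22cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}_{\max}}
\newcommand{\spec}{\operatorname{spec}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Sharp complexity bounds for the two-sided max-plus eigenproblem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the max-plus eigenproblem $A\otimes x=\lambda\otimes B\otimes x$ for $m\times n$ matrices whose finite entries are integers of absolute value at most $M$. Let $\kappa=\min(2m,n)$. We show that the spectrum can be found in $O(M\kappa^2)$ calls to a mean payoff game oracle, and the spectral function in $O(M\kappa^3)$ calls, where the method of Gaubert and Sergeev takes $O(M\kappa^3)$ and $O(M\kappa^6)$ calls. Both bounds are optimal in $\kappa$ and $M$. They also give the exact order of the greatest number of components of the spectrum and of affine pieces of the spectral function. Finally, deciding whether an eigenvalue exists is NP-complete.
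\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations and general information}

In max-plus algebra one works over $\RR=\R\cup\{-\infty\}$, with the maximum in the role of the sum and the usual sum in the role of the product. Thus a matrix $A=(a_{ij})$ acts on a vector by $(A\otimes x)_i=\max_j(a_{ij}+x_j)$. Given $A,B\in\RR^{m\times n}$, the {\em two-sided eigenproblem} asks for $\lambda\in\R$ and $x\in\RR^n$, $x\not\equiv-\infty$, such that
\begin{equation}\label{e:eig}
A\otimes x=\lambda\otimes B\otimes x.
\end{equation}
The values of $\lambda$ for which this is possible form the {\em spectrum} $\spec(A,B)$. In scheduling terms, \eqref{e:eig} asks for an input on which two discrete event systems produce the same output, up to a common delay.

The problem was studied by Binding and Volkmer~\cite{BV}, by Cuninghame-Green and Butkovi\v{c} (see~\cite{But}), and in special cases by Butkovi\v{c} and Jones~\cite{BJ}. The spectrum is a finite union of closed intervals and points. Sergeev~\cite{Ser} showed that any union of $t$ bounded closed intervals is the spectrum of a pair of $2\times 3t$ matrices.

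A general algorithm was given by Gaubert and Sergeev~\cite{GS}. They describe the spectrum as the zero set of a piecewise-affine {\em spectral function} $s$, whose value at any point is the value of a mean payoff game. Suppose that the finite entries of $A$ and $B$ are integers of absolute value at most $M$, and let $\kappa=\min(2m,n)$. By~\cite[Theorems 7 and 8]{GS}, the spectrum can be found in $O(M\kappa^3)$ calls to an oracle evaluating $s$, and the whole function $s$ in $O(M\kappa^6)$ calls. If no column of $A$ or $B$ is identically $-\infty$, these bounds drop to $O(M\kappa^2)$ and $O(M\kappa^5)$. The latter drops to $O(M\kappa^4)$ if all entries are finite. We know of no later improvement. Related parametric games appear in tropical linear-fractional programming~\cite{GKS}, and the one-player case was recently treated by Nishida~\cite{Nis}.

Mean payoff games have now been shown to be solvable in strongly polynomial time; see Comin~\cite{Com}, who refines an algorithm due to OpenAI. So each call is polynomial, and only their number keeps the method from being polynomial. This raises two questions: how many calls are really needed, and whether a different method could avoid the factor $M$.

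The closest lower bound known to us is due to Loff and Skomra~\cite{LS}. Using a construction of Bezem, Nieuwenhuis and Rodr\'{\i}guez-Carbonell~\cite{BNR}, they show that the value of a mean payoff game, as a function of one payment, can have exponentially many breakpoints.

\subsection{Contents of the paper}

We answer both questions. In Section~\ref{s:upper} we find the spectrum in $O(M\kappa^2)$ calls and the spectral function in $O(M\kappa^3)$ calls (Theorem~\ref{t:upper}). The first bound only takes a closer count of the points tested in~\cite{GS}. The second rests on a divisibility property of three consecutive affine pieces, which keeps the breakpoints apart.

In Section~\ref{s:circuits} we encode circuits of minima and maxima as eigenproblems. We deduce that the existence of an eigenvalue is NP-complete, even for square matrices with finite entries (Theorem~\ref{t:np}). Under the strong exponential time hypothesis, the factor $M$ in the running time cannot be replaced with $M^{1-\varepsilon}$.

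Section~\ref{s:lower} is the main part of the paper. We construct spectra with $\Omega(M\kappa^2)$ components and spectral functions with $\Omega(M\kappa^3)$ pieces (Theorem~\ref{t:lower}), and we show that as many calls are necessary (Theorem~\ref{t:calls}). This holds for every $M$ if the matrices may be rectangular. For $n\times n$ matrices it holds whenever $M\leq 2^{n^{1-\varepsilon}}$. Some restriction of this kind is needed, since the number of pieces never exceeds $2^{O(m+n)}$ (Proposition~\ref{p:cells}).

Two familiar tools are used throughout. One is the folding of an interval by repeated absolute values, as in depth separation for neural networks~\cite{Tel}. The other is the Farey sequence, which Comin and Rizzi~\cite{CR} use to locate the values of mean payoff games. The facts that we need about Farey sequences and the density of coprime pairs are in~\cite[Chapters III and XVIII]{HW}.

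\subsection{Notation}

We write $Ax$ for $A\otimes x$; all other arithmetic is conventional. A {\em pair} $(A,B)$ consists of two matrices in $\RR^{m\times n}$ whose finite entries are integers of absolute value at most $M$, where $M\geq1$ is an integer. As in~\cite{GS}, we assume that neither matrix has a row equal to $-\infty$, and that they have no common column equal to $-\infty$.

The system
\begin{equation}\label{e:sys}
Ax\leq \nu+\lambda+Bx,\qquad \lambda+Bx\leq\nu+Ax
\end{equation}
is called {\em solvable} if it has a solution $x\not\equiv-\infty$. The spectral function is
\[
s(\lambda)=-\min\{\nu\mid\text{\eqref{e:sys} is solvable}\},
\]
see~\cite[Theorem 4 and Definition 1]{GS}. Thus $s\leq 0$, and $\spec(A,B)$ is the zero set of $s$. A {\em call} is one evaluation of $s$. A {\em piece} of $s$ is its restriction to a maximal interval on which it is affine. Repeating a row, or a column, in both $A$ and $B$ does not change $s$, so the dimensions can always be increased.

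\section{Reconstruction of the spectrum and the spectral function}\label{s:upper}

\subsection{Affine pieces and their lengths}

We start from the following description of $s$.

\begin{proposition}[{\cite[Proposition 4, Corollary 1 and Lemma 3]{GS}}]\label{p:GS}
The function $s$ is finite and continuous, and it has finitely many pieces. Each of them has the form $(a+k\lambda)/l$, where $a,k,l$ are integers with $1\leq l\leq\kappa$, $|k|\leq l$ and $|a|\leq 2Ml$.
\end{proposition}

Indeed, it is shown there that each piece is the mean weight of a cycle with at most $\kappa$ arcs, whose weights have the form $\pm(\lambda+b_{ij}-a_{ij'})$.

We measure the pieces with the increasing bijection
\[
\psi\colon\R\to(-1,1),\qquad \psi(\lambda)=\frac{\lambda}{2M+|\lambda|}.
\]

\begin{lemma}\label{l:sep}
The image under $\psi$ of the domain of any piece of $s$ has length at least $1/(32M\kappa^3)$.
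\end{lemma}

\begin{proof}
Let $(a_i+k_i\lambda)/l_i$, $i=1,2,3$, be consecutive pieces. The middle one has the endpoints $\mu=E/D$ and $\mu'=E'/D'$, where
\[
D=k_1l_2-k_2l_1,\quad E=a_2l_1-a_1l_2,\quad D'=k_2l_3-k_3l_2,\quad E'=a_3l_2-a_2l_3.
\]
Both $E'D$ and $ED'$ are congruent to $a_2k_2l_1l_3$ modulo $l_2$. They are distinct since $\mu<\mu'$, so $|E'D-ED'|\geq l_2$. By Proposition~\ref{p:GS}, we have $2M|D|+|E|\leq 8Ml_1l_2$ and $2M|D'|+|E'|\leq 8Ml_2l_3$. Therefore
\begin{align*}
\psi(\mu')-\psi(\mu)&\geq\frac{2M(\mu'-\mu)}{(2M+|\mu|)(2M+|\mu'|)}\\
&=\frac{2M\,|E'D-ED'|}{(2M|D|+|E|)(2M|D'|+|E'|)}\geq\frac{1}{32Ml_1l_2l_3}.
\end{align*}
For an unbounded piece with endpoint $\mu=E/D$, the length is at least
\[
1-|\psi(\mu)|=\frac{2M|D|}{2M|D|+|E|}\geq \frac{1}{4\kappa^2}.\qedhere
\]
\end{proof}

\begin{theorem}\label{t:upper}
Let $(A,B)$ be a pair.
\begin{itemize}
\item[1.] The spectrum has at most $5M\kappa^2$ connected components, and it can be found in at most $10M\kappa^2+1$ calls.
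\item[2.] The spectral function has at most $64M\kappa^3$ pieces, and all of them can be found in fewer than $256M\kappa^3$ calls.
\end{itemize}
After clearing denominators, the calls are made on games with integer payments of size $O(M\kappa)$ in part 1 and $O(M^2\kappa^3)$ in part 2.
\end{theorem}

\begin{proof}
1: A boundary point of the spectrum is a zero of a nonconstant piece. So it is a fraction $a/k$ with $|a|\leq2M\kappa$ and $1\leq k\leq\kappa$, and there are at most $5M\kappa^2$ such fractions. Each open interval into which they cut $\R$ is either contained in the spectrum or disjoint from it. Hence it suffices to test these fractions, the mediants of consecutive ones, and the points $\pm(2M\kappa+1)$.

2: The number of pieces is bounded by Lemma~\ref{l:sep}. Put $N=128M\kappa^3$ and evaluate $s$ at
\[
\lambda_j=\psi^{-1}(j/N)=\frac{2Mj}{N-|j|},\qquad |j|<N.
\]
By Lemma~\ref{l:sep}, the domain of every piece contains three consecutive points $\lambda_j$, and every interval $(\lambda_{j-1},\lambda_{j+1})$ contains at most one breakpoint. So the points of the graph above $\lambda_{j-1},\lambda_j,\lambda_{j+1}$ are collinear if and only if they belong to one piece. The collinear triples thus give the lines of all pieces in their order, and the breakpoints are the intersections of consecutive distinct lines.
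\end{proof}

\subsection{A bound independent of the entries}

The next bound uses the cell decomposition of Develin and Sturmfels~\cite{DS}, together with a projection argument as in~\cite{SM}.

\begin{proposition}\label{p:cells}
The number of components of the spectrum and the number of pieces of $s$ are at most $2^{O(m+n)}$, whatever the value of $M$.
\end{proposition}

\begin{proof}
Fix the set $U$ of indices of the finite entries of $x$. A row of~\eqref{e:sys} in which $Ax$ or $Bx$ equals $-\infty$ either excludes this $U$ or can be dropped. The sum of the remaining coordinates of $Ax$ and $Bx$ is a convex piecewise-affine function on $\R^U$. Its gradients are nonnegative integer vectors with sum at most $2m$, so it has at most $2^{2m+n}$ maximal domains of affinity. These are convex polyhedra, and on each of them all the summands, being convex, are affine.

Letting $U$ vary and projecting on $(\lambda,\nu)$, we see that the epigraph of $-s$ is a union of at most $4^{m+n}$ convex polyhedra. Each meets the line $\nu=0$ in a convex set, which proves the first claim. Every piece of $-s$ lies on a line that supports one of the polyhedra from below. There are $O(\kappa^2)$ possible slopes, hence $2^{O(m+n)}$ such lines and $2^{O(m+n)}$ points where two of them meet.
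\end{proof}

\section{Min-max circuits and two-sided systems}\label{s:circuits}

\subsection{Encoding a circuit}

All our examples come from the following objects.

\begin{definition}
A {\em circuit} with $r$ {\em gates} is a sequence $g_0=0,g_1,\ldots,g_r$ of functions of $(\lambda,\nu)$ given by
\begin{equation}\label{e:gate}
g_i=\nu+\sigma_i\lambda+\max_{j\in J_i}\tau_j,\qquad \tau_j=\min_{k\in I_j}(g_k+c_{jk}).
\end{equation}
Here $\sigma_i\in\{-1,0,1\}$, the {\em constants} $c_{jk}$ are integers, the index sets are finite and nonempty, and $I_j\subseteq\{0,\ldots,i-1\}$ whenever $j\in J_i$. The functions $\tau_j$ are the {\em terms}; each is used by one or several gates. The {\em output} is $F=g_r$.
\end{definition}

Every gate is obtained by minima and maxima from forms $a+k\lambda+l\nu$ with integer coefficients and $|k|\leq l\leq r$. Conversely, such a form with $l\geq1$ and $|a|\leq Ml$ is computed by a chain of $l$ gates with constants bounded by $M$. We put
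\[
\nu_F(\lambda)=\min\{\nu\geq0\mid F(\lambda,\nu)\geq0\}.
\]

\begin{proposition}\label{p:enc}
Given a circuit with $r$ gates, $r'$ terms and constants bounded by $M$, there is a pair of size $2r\times(r'+3r)$ such that, for all $\lambda$ and all $\nu\geq0$,
\begin{equation}\label{e:equiv}
\text{\eqref{e:sys} is solvable}\ \Leftrightarrow\ F(2\lambda,2\nu)\geq0.
\end{equation}
In particular, $s(\lambda)=-\nu_F(2\lambda)/2$.

If the constants, $\lambda$, $\nu$ and all $g_i(2\lambda,2\nu)$ have absolute value at most $V\geq1$, then~\eqref{e:equiv} remains true at $(\lambda,\nu)$ when all entries $-\infty$ are replaced with $-W$. Here $W$ is any number exceeding $CV$, where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
Write $2\sigma_i=\sigma_i'+\sigma_i''$ with $\sigma_i',\sigma_i''=\pm1$. Let $\hat\imath=i$ for $i<r$, and $\hat\imath=0$ for $i=r$. Take a variable $\xi_j$ for each term and a variable $\eta_i$ for each gate, and consider for $i=1,\ldots,r$ the inequalities
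\begin{align}
\eta_i&\leq\nu+\sigma_i'\lambda+\max_{j\in J_i}\xi_j,\label{e:ina}\\
\max_{j\colon\hat\imath\in I_j}(\xi_j-c_{j\hat\imath})&\leq\nu+\sigma_i''\lambda+\eta_i.\label{e:inb}
\end{align}
Each has the form $Px\leq\nu+\sigma\lambda+Qx$ with $\sigma=\pm1$. We give it one row and its own slack variable $\zeta$. If $\sigma=1$, this row of $Ax$ is $\max(Px,\zeta)$ and that of $Bx$ is $Qx$. If $\sigma=-1$, we exchange the two. In both cases this row of~\eqref{e:sys} reads
\begin{equation}\label{e:row}
\max(Px,\zeta)\leq\nu+\sigma\lambda+Qx,\qquad \sigma\lambda+Qx\leq\nu+\max(Px,\zeta).
\end{equation}

Evaluate the circuit at $(2\lambda,2\nu)$. Define $x^*$ by taking $\xi_j=\tau_j$, $\eta_i$ equal to the right-hand side of~\eqref{e:ina}, and each $\zeta$ equal to $\nu+\sigma\lambda+Qx^*$. Then the right-hand side of~\eqref{e:inb} is $g_i$, and the left-hand side is at most $g_{\hat\imath}$. So $x^*$ satisfies all of~\eqref{e:row} if $F\geq0$.

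Now let $F<0$, and suppose that $x$ is a solution. Adding a scalar to $x$, we may assume that $x\leq x^*$ with equality in some coordinate. Order the variables as they are evaluated, the slack variables last, and consider the first coordinate where equality holds. If it is an $\eta_i$ or a $\zeta$, then the right-hand side bounding it involves only earlier variables. That side is smaller at $x$ than at $x^*$, a contradiction. If it is $\xi_j$, choose $k\in I_j$ with $\xi_j-c_{jk}=g_k$. For $k\geq1$, inequality~\eqref{e:inb} with $i=k$ gives $g_k<g_k$ in the same way. For $k=0$, inequality~\eqref{e:inb} with $i=r$ gives $0\leq F$. This proves~\eqref{e:equiv}.

For the last claim, note that the entries of $x^*$, $Ax^*$ and $Bx^*$ are $O(V)$. At any $x\leq x^*$, the new entries contribute at most $-W+O(V)$ to a row. So they change neither $Ax^*$ and $Bx^*$, nor the contradictions obtained above.
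\end{proof}

\subsection{Existence of an eigenvalue}

\begin{theorem}\label{t:np}
\leavevmode
\begin{itemize}
\item[1.] From a formula in conjunctive normal form with $v$ variables and $c$ clauses, one can construct in polynomial time two square integer matrices of order $O(v+c)$, with entries $O(2^v)$, whose eigenvalues are in bijection with the satisfying assignments.
\item[2.] Deciding whether $\spec(A,B)\neq\emptyset$ is NP-complete, and counting the components of the spectrum is $\#$P-hard. This holds even for square matrices with finite entries.
\item[3.] Unless the strong exponential time hypothesis~\cite{IP} fails, there is no $\varepsilon>0$ such that $\spec(A,B)\neq\emptyset$ can be decided in time $M^{1-\varepsilon}$ times a polynomial in the input length.
\end{itemize}
\end{theorem}

\begin{proof}
1: Put $u_1=\lambda$ and $u_{i+1}=|u_i|-2^{v-i}$ for $1\leq i<v$. At $\nu=0$, the functions $\pm u_i$ are computed by $O(v)$ gates, because
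\[
u_{i+1}=\max(u_i,-u_i)-2^{v-i},\qquad -u_{i+1}=\min(u_i,-u_i)+2^{v-i}.
\]
If $|u_v|=1$, then downward induction on $|u_i|=u_{i+1}+2^{v-i}$ gives $1\leq|u_i|\leq2^{v-i+1}-1$. It also shows that each pattern of signs of $(u_1,\ldots,u_v)$ occurs for exactly one $\lambda$ with $|u_v|=1$.

Represent the $i$th variable by $u_i$ and its negation by $-u_i$. Let $F(\lambda,0)$ be the minimum of $|u_v|-1$, of $1-|u_v|$, and of the maxima of the literals in each clause. Then $F(\lambda,0)\geq0$ if and only if $|u_v|=1$ and the sign pattern satisfies the formula. Now apply Proposition~\ref{p:enc}.

To make the entries finite, first append the two inequalities $\xi_1\leq\nu\pm\lambda+2^v+\xi_1$, with their rows and slack variables as in~\eqref{e:row}. Then replace $-\infty$ with $-W$. For $\nu=0$ and $|\lambda|\leq2^v$, the vector $x^*$ satisfies the new inequalities, and the proof of Proposition~\ref{p:enc} applies with $W=O(2^v)$. There are no other eigenvalues. Indeed, in each new row the coefficients of $Qx$ exceed those of the opposite side by at most $2^v$, which forces $\pm\lambda+2^v\geq0$.

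2: Hardness follows from part 1. For membership in NP, guess the indices of the finite entries of $x$ and the indices attaining the maxima in $Ax$ and $Bx$. What remains is a system of linear inequalities in $(x,\lambda)$.

3: By part 1, such an algorithm would decide satisfiability in time $2^{(1-\varepsilon)v}$ times a polynomial.
\end{proof}

The formula with no clauses gives $n\times n$ matrices with $2^{\Omega(n)}$ isolated eigenvalues. So, by Proposition~\ref{p:cells}, the greatest number of components for $n\times n$ pairs with unrestricted $M$ is $2^{\Theta(n)}$.

\section{Lower bounds}\label{s:lower}

Folding alone gives about $M$ eigenvalues. To gain a factor $K^2$ with $O(K)$ gates, we make a circuit vanish at a positive proportion of the Farey fractions of order $K$ in each unit interval. A further factor $K$ in the number of pieces will come from the dependence on $\nu$.

\subsection{Programs that detect Farey fractions}

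It is convenient to work first in homogeneous coordinates.

\begin{definition}
A {\em program} is a finite sequence of functions of $(y,z)\in\R^2$, starting with $0$. Every further function is the maximum or the minimum of any number of earlier ones, or is an earlier one plus $\pm dy$ or $\pm dz$, where the {\em multiplier} $d$ is a positive integer. The {\em length} is the number of functions, and the {\em weight} is the sum of the multipliers.

Two of the functions, $g$ and $h$, are the outputs. A vector $(p,q)$ of coprime integers with $0<p<q$ is {\em marked} if $g(p,q)=0$, $h(p,q)=-1$, and $g(y,z)<0$ for all $(y,z)$ near $(p,q)$ with $qy\neq pz$.
\end{definition}

All functions of a program are positively homogeneous. In absolute value they are at most the weight times $\max(|y|,|z|)$.

Given a positive integer $S$ and $0\leq i<S$, the $i$th {\em window} is the open cone
\[
z>0,\qquad i+\tfrac1{100}<Sy/z<i+\tfrac{99}{100}.
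\]
We identify it with the corresponding interval of values of $y/z$. The rest of $[0,1]$ consists of $S+1$ {\em gaps}, each of length at most $1/(50S)$. The next lemma lets a program branch according to the window.

\begin{lemma}\label{l:switch}
Let $S$ and $\Gamma$ be positive integers. There is a program of length $O(S)$ and weight $O(S\Gamma)$ with the following property. For any extension of it, any two of its functions $f,f'$ and any set $X$ of windows, five more maxima and minima produce a function equal to $f$ on the windows in $X$ and to $f'$ on the other windows, at all points where $|f|,|f'|\leq\Gamma z$.
\end{lemma}

\begin{proof}
Compute $w_i=100\Gamma\min(Sy-iz,\,(i+1)z-Sy)$ for all $i$. This takes two additions with multiplier $100\Gamma S$, then $2S$ additions with multiplier $100\Gamma$, and $S$ minima. We have $w_i>\Gamma z$ on the $i$th window and $w_i<-\Gamma z$ on the others. Unless $X$ or its complement is empty, in which case there is nothing to do, take
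\[
\max\Bigl(\min\bigl(f,\max_{i\in X}w_i\bigr),\ \min\bigl(f',\max_{i\notin X}w_i\bigr)\Bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:base}
For all large $K$, there is a program of length and weight $O(K)$ with at least $K^2/50$ marked vectors.
\end{lemma}

\begin{proof}
Take $S=K$ and $\Gamma=2$. On the $i$th window, define
\[
f_k=ky-\lceil ki/K\rceil z,\qquad 0\leq k\leq K.
\]
Then $|f_k|<z$. Moreover $f_k$ equals $f_{k-1}+y$ or $f_{k-1}+y-z$, according to the window, and both are at most $2z$ in absolute value. By Lemma~\ref{l:switch}, a program of length and weight $O(K)$ computes all $f_k$ on the windows, and likewise all $-f_k$. With $k$ ranging over $1,\ldots,K$, put
\[
g=\max_{k\text{ even}}\min(f_k,-f_k),\qquad h=\max_{k\text{ odd}}\min(f_k,-f_k).
\]

Let $p/q$ be a reduced fraction in the $i$th window, with $q$ even and $q\leq K$. We claim that $(p,q)$ is marked. From $i/K<p/q<(i+1)/K$ we get $p-1<qi/K<p$, so $f_q(p,q)=0$ and $g(p,q)=0$. On the window, each $f_k$ with $k\geq1$ is a nonzero linear form. It either does not vanish at $(p,q)$ or vanishes only where $qy=pz$. This gives the condition on $g$.

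For odd $k$ the integer $f_k(p,q)$ is odd, so $h(p,q)\leq-1$. Choose $k\in\{1,\ldots,q-1\}$ and $a\in\Z$ with $kp-aq=-1$. Then $k$ is odd, and
\[
a>\frac{kp}{q}>\frac{ki}{K}>\frac{kp}{q}-\frac kK\geq a-\frac1q-\frac{q-1}{q}=a-1.
\]
Hence $f_k(p,q)=-1$ and $h(p,q)=-1$, which proves the claim.

Euler's function satisfies $\varphi(2q)\geq\varphi(q)$ and $\sum_{q\leq K/2}\varphi(q)\sim3K^2/(4\pi^2)$. So for large $K$ there are at least $K^2/20$ reduced fractions in $(0,1)$ with even denominator at most $K$. They are at least $1/K^2$ apart, so the gaps contain at most $(K+1)(K/50+1)$ of them.
\end{proof}

For square matrices, each addition of a multiple of $y$ will cost an extra $\log M$ gates. We therefore need much shorter programs of the same weight.

\begin{proposition}\label{p:short}
Fix $\beta>0$. For all large $K$, there is a program of length $O(K^\beta)$ and weight $O(K)$ with $\Omega(K^2)$ marked vectors. The implied constants depend on $\beta$.
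\end{proposition}

\begin{proof}
Lemma~\ref{l:base} is the case $\beta=1$. It suffices to pass from $\beta\leq1$ to $\beta'=3\beta/(3+\beta)$, since $1/\beta'=1/\beta+1/3$. Put
\[
N=\lfloor K^{2/(2+\beta)}\rfloor,\qquad b=\lceil N^{\beta/2}\rceil,
\]
so that $Nb=\Theta(K)$ and $b^2=O(N)$. Let $\Pi$ be a program of length $O(b^2)$ and weight $O(N)$ with $\Omega(N^2)$ marked vectors. Splitting the large additions, we can assume that all its multipliers are $O(N/b^2)$, the length being still $O(b^2)$. We will run $\Pi$ inside $\Omega(b^2)$ Farey intervals at once.

For coprime $q_1,q_2\in(b,2b]$, choose integers $p_1,p_2$ with $p_2q_1-p_1q_2=1$ and $0\leq p_1<q_1$. As $q_1+q_2>2b$, the fractions $p_1/q_1<p_2/q_2$ are neighbours in the Farey sequence of order $2b$. We obtain $(6/\pi^2+o(1))b^2$ subintervals of $[0,1]$ with disjoint interiors, each of length at least $1/(4b^2)$. Take $S=\lfloor b^2/100\rfloor$ windows. For large $b$, each gap meets at most $11$ of the intervals, so at least $b^2/3$ of them lie in windows. A window contains $O(1)$ of them. Hence we can select $\Omega(b^2)$ intervals lying in distinct windows.

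On a window with a selected interval, put
\[
y'=q_1y-p_1z,\qquad z'=p_2z-q_2y.
\]
On the other windows put $p_1=p_2=q_1=q_2=0$. For each selected interval, the map $(y,z)\mapsto(y',z')$ is unimodular. It sends the open cone over the interval onto the open positive quadrant, and $q_2y'+q_1z'=z$. On this cone we thus have $0<y',z'<z/b$, so all functions of $\Pi$, evaluated at $(y',z')$, are $O(Nz/b)$.

The new program imitates $\Pi$ at $(y',z')$ on all these cones. Maxima and minima are copied. To add $\pm dy'$ or $\pm dz'$, we expand $p_1,p_2,q_1,q_2$ in base $2$. This gives $O(\log b)$ additions of $\pm2^jdy$ or $\pm2^jdz$ with $2^j\leq2b$, of total weight $O(db)$. Each is performed or skipped according to the window. All values that occur are $O(Nz/b+dbz)=O(Nz/b)$, so Lemma~\ref{l:switch} applies with $\Gamma=O(N/b)$.

The new program has weight $O(Nb+S\Gamma)=O(K)$. Its length is $O(b^2\log b)$, which is $O(K^{\beta'})$ because $2\beta/(2+\beta)<\beta'$. By unimodularity, each marked vector of $\Pi$ has a preimage with coprime integer entries in each selected cone, and this preimage is marked. This gives $\Omega(N^2b^2)=\Omega(K^2)$ marked vectors.
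\end{proof}

\subsection{Circuits with many zeros}

Let $g$ and $h$ now be two gates of a circuit with at most $r$ gates. A reduced fraction $\lambda_0=p/q$ is a {\em marked point} if
\[
g(\lambda_0,0)=0,\qquad h(\lambda_0,0)=-1/q,\qquad g(\lambda,0)<0\ \text{ for all $\lambda\neq\lambda_0$ near $\lambda_0$}.
\]
Just to the right of such a point, $g(\lambda,0)=a+k\lambda$ with integers $a$ and $k\neq0$. So $q$ divides $k$, and $q\leq r$.

\begin{proposition}\label{p:zeros}
For all large $K$ and all $M\geq1$, there is a circuit with constants bounded by $M$ that has $\Omega(MK^2)$ marked points in $(0,M)$, all with denominators $\Omega(K)$. It can be chosen with
\begin{itemize}
\item[1.] $O(K)$ gates and $O(KM)$ terms, or
\item[2.] $O(K+K^\beta\log(2M))$ gates and terms, for any fixed $\beta>0$.
\end{itemize}
In case 2 the implied constants depend on $\beta$.
\end{proposition}

\begin{proof}
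We work at $\nu=0$. Take a program from Lemma~\ref{l:base} in case 1, and from Proposition~\ref{p:short} in case 2. At most $c^2K^2$ marked vectors have $q\leq cK$, and we discard them for a small constant $c$.

We substitute $z=1$ and $y=\theta(\lambda)$, where $\theta$ maps each interval $[j,j+1]\subseteq[0,M']$, $j\in\Z$, isometrically onto $[0,1]$, and $M/2\leq M'\leq M$. By homogeneity, a marked vector $(p,q)$ gives a marked point with denominator $q$ in each of these intervals.

A maximum or a minimum in the program takes one gate. A minimum needs one term, and all the maxima share the terms $g_k+0$, of which there is one per gate. Adding $\pm dz$ takes $d$ gates and terms. It remains to add $\pm d\theta$ to a gate $f$.

1: Let $M'=M$, and let $\theta$ be the distance to $2\Z$. For $\lambda\in[0,M]$, with $j$ ranging over $0,\ldots,M$, we have
\begin{align*}
f-\theta&=\max_{j\text{ even}}\min(f+\lambda-j,\,f-\lambda+j),\\
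f+\theta&=1+\max_{j\text{ odd}}\min(f+\lambda-j,\,f-\lambda+j).
\end{align*}
So adding $\pm d\theta$ takes $O(d)$ gates and $O(dM)$ terms.

2: Let $M'=2^L\leq M<2^{L+1}$. Put $u_0=\lambda$, $u_{i+1}=|u_i|-2^{L-1-i}$ and $\theta=|u_L|$. By induction, $|u_i|\leq2^{L-i}$ on $[0,M']$, and $u_i$ has the form $\pm\lambda+a$ with $a\in\Z$ on each $[j,j+1]$. So $\theta$ is as required. We compute $f\pm du_0$ with $2d$ gates, and then
\begin{align*}
f+du_{i+1}&=\max(f+du_i,\,f-du_i)-d2^{L-1-i},\\
f-du_{i+1}&=\min(f+du_i,\,f-du_i)+d2^{L-1-i}.
\end{align*}
The constant $d2^{L-1-i}$ is a sum of $\lceil d2^{-1-i}\rceil$ integers bounded by $M$. A final maximum or minimum gives $f\pm d\theta$, at a total cost of $O(d+L)$ gates and terms.

In both cases we conclude by summing over the program.
\end{proof}

\subsection{The number of components and pieces}

We now turn each marked point into many breakpoints.

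\begin{lemma}\label{l:amp}
Let $0<\gamma\leq1$, and suppose that a circuit with at most $r$ gates has a finite set $\Lambda$ of marked points with denominators at least $\gamma r$. By appending $O(r/\gamma)$ gates and terms, with zero constants, one obtains an output $F$ such that $\nu_F$ has at least $r|\Lambda|$ breakpoints.
\end{lemma}

\begin{proof}
Let $R=\lceil24r/\gamma\rceil$. Append the gates $g+i\nu$ and $h+i\nu$ for $1\leq i\leq R$, and the output
\[
F=\nu+\max_{0\leq i\leq R}\min\bigl(g+i\nu,\ h+(R-i)\nu\bigr).
\]
Fix $\lambda_0=p/q\in\Lambda$. Write $\lambda=\lambda_0+t$ and $\delta=1/(8qr)$.

We first show that the old gates are affine on the rectangle
\begin{equation}\label{e:rect}
\delta\leq t\leq2\delta,\qquad 0\leq\nu\leq1/(8r^2).
\end{equation}
The difference of two forms from which they are built is $e/q+kt+l\nu$, with integers $e$, $|k|\leq2r$ and $|l|\leq r$. If $e=0$, then $q$ divides $k$. On~\eqref{e:rect} we have $|kt+l\nu|\leq1/(2q)+1/(8r)<1/q$. If $e=0\neq k$, we also have $|kt|\geq1/(8r)\geq|l\nu|$. So the difference has, in the weak sense, the sign of the first nonzero entry of $(e,k,l)$. The same is true on the segment $0\leq t\leq2\delta$, $\nu=0$.

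Hence each old gate is given by a single form on the union of the rectangle and the segment. As $\lambda_0$ is marked, there we have
\[
g=-G+l_1\nu,\quad h=-H+l_2\nu,\qquad\text{where}\quad G=k_1t,\quad H=1/q-k_2t,
\]
with $q\leq k_1\leq r$, $|k_2|\leq r$ and $0\leq l_1,l_2\leq r$. For $\delta\leq t\leq2\delta$, this gives
\begin{equation}\label{e:GH}
\frac1{8r}\leq G\leq\frac1{4q},\qquad\frac3{4q}\leq H\leq\frac5{4q}.
\end{equation}
Put $R'=R+l_1+l_2+2$. For these values of $t$ we claim that
\begin{equation}\label{e:zigzag}
\nu_F(\lambda)=\min_{l_1<j\leq R+l_1+1}\max\Bigl(\frac Gj,\ \frac H{R'-j}\Bigr).
\end{equation}
Indeed, on~\eqref{e:rect} the inequality $F\geq0$ means that $j\nu\geq G$ and $(R'-j)\nu\geq H$ for some $j=i+l_1+1$. Taking $i=\lfloor R/2\rfloor$ shows that the right-hand side of~\eqref{e:zigzag} is at most $5/(2qR)<1/(8r^2)$, so the minimal $\nu$ lies within the rectangle.

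Let $\rho=G/(G+H)$. By~\eqref{e:GH},
\[
\frac{\gamma}{12}\leq\rho\leq\frac14,\qquad \frac{d\rho}{dt}=\frac{k_1/q}{(G+H)^2}\geq\frac{4q^2}{9}.
\]
So, as $t$ goes from $\delta$ to $2\delta$, the quantity $R'\rho$ stays in $[2r,R]$ and increases by at least $R'q/(18r)\geq4r/3$. It therefore takes at least $r$ integer values $j$ at interior points, and all these $j$ occur in~\eqref{e:zigzag}.

At such a point $G/j=H/(R'-j)$, and every other index gives a strictly greater maximum. Near this point, $\nu_F$ is thus the maximum of $G/j$ and $H/(R'-j)$. These affine functions are distinct, since only the first vanishes at $t=0$. So the point is a breakpoint.

Finally, $g(\lambda,0)<0$ for $0<t\leq2\delta$. Hence the intervals $(\lambda_0,\lambda_0+2\delta]$ contain no marked point, and they are disjoint.
\end{proof}

The lower bounds hold in each of the following two settings:
\begin{itemize}
\item[(I)] $m$ is large, $M\geq1$ is arbitrary and $n\geq2Mm$, so that $\kappa=2m$;
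\item[(II)] $\varepsilon\in(0,1)$ is fixed, $m=n$ is large and $1\leq M\leq2^{n^{1-\varepsilon}}$, so that $\kappa=n$.
\end{itemize}
The meaning of ``large'' and the implied constants are absolute in (I), and depend only on $\varepsilon$ in (II).

\begin{theorem}\label{t:lower}
In each of the settings {\rm(I)} and {\rm(II)}, the following hold.
\begin{itemize}
\item[1.] There is an $m\times n$ pair whose spectrum has $\Omega(M\kappa^2)$ isolated points.
\item[2.] There is an $m\times n$ pair whose spectral function has $\Omega(M\kappa^3)$ pieces.
\end{itemize}
Thus the greatest numbers of components and of pieces are $\Theta(M\kappa^2)$ and $\Theta(M\kappa^3)$.
\end{theorem}

\begin{proof}
Let $K=\lfloor c\kappa\rfloor$ for a small constant $c>0$. Apply case 1 of Proposition~\ref{p:zeros} in setting (I), and case 2 with $\beta=\varepsilon/2$ in setting (II). In the latter, $K^\beta\log(2M)\leq K$ for large $n$. In both settings the circuit has at most $r=\Theta(K)$ gates, and it has $\Omega(MK^2)$ marked points with denominators at least $\gamma r$. Here $\gamma>0$ and the implied constants do not depend on $c$. If $c$ is small enough, Proposition~\ref{p:enc} turns this circuit, with $O(K)$ further gates and terms, into a pair that fits the size $m\times n$.

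1: Take $g$ as the output. Then $\lambda_0/2$ is an isolated eigenvalue for each marked point $\lambda_0$.

2: Take the output of Lemma~\ref{l:amp}.

The last claim now follows from Theorem~\ref{t:upper}.
\end{proof}

\begin{remark}
If $M\geq m$ in setting (I), both pairs can be chosen with finite entries only. To see this, run the construction with $M_0=\lfloor cM\rfloor$ in place of $M$. For $0\leq\lambda\leq M_0$ and $0\leq\nu\leq1$, all gates are $O(M_0+K)$. This region contains the isolated points and the breakpoints that we counted. For small $c$, the last claim of Proposition~\ref{p:enc} lets us replace $-\infty$ with $-M$.
\end{remark}

\subsection{The number of calls}

A large output does not by itself force many calls, so a separate argument is needed. We consider deterministic algorithms that are given $m$, $n$ and $M$, and have access to the pair only through the values of $s$. Those of Theorem~\ref{t:upper} are of this kind.

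\begin{theorem}\label{t:calls}
In each of the settings {\rm(I)} and {\rm(II)}, such an algorithm needs in the worst case
\begin{itemize}
\item[1.] $\Omega(M\kappa^2)$ calls to find the spectrum, and
\item[2.] $\Omega(M\kappa^3)$ calls to find the spectral function.
\end{itemize}
\end{theorem}

\begin{proof}
Choose $K$ as in the previous proof, so that all the circuits below give $m\times n$ pairs. In each part we construct an output $F_0$ and a family of disjoint intervals. For each interval we construct an output $F$ that requires a different answer, although $\nu_F=\nu_{F_0}$ outside the interval. When run on the pair of $F_0$, the algorithm must then make a call in each interval (scaled by $1/2$).

1: Take the circuit of the previous proof and let $F_0=h+8r\nu$. For a marked point $\lambda_0=p/q$, let
\[
F=\max\bigl(F_0,\ (q+1)\nu-|q\lambda-p|\bigr).
\]
As $0<p\leq Mq$, this takes two chains of $q$ gates and a last gate with two terms. We have $\nu_F=\min\bigl(\nu_{F_0},|q\lambda-p|/(q+1)\bigr)$, so $\nu_F(\lambda_0)=0<\nu_{F_0}(\lambda_0)$ and the spectra differ. Since $h$ is nondecreasing in $\nu$ and $r$-Lipschitz in $\lambda$,
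\[
\nu_{F_0}(\lambda)\leq\frac1{8qr}+\frac{|\lambda-\lambda_0|}8,\qquad\text{whereas}\qquad\frac{|q\lambda-p|}{q+1}\geq\frac{|\lambda-\lambda_0|}2.
\]
Hence $\nu_F=\nu_{F_0}$ outside the interval $|\lambda-\lambda_0|<1/(3qr)$. These $\Omega(MK^2)$ intervals are disjoint, because marked points with denominators $q,q'\leq r$ are at least $1/(qq')$ apart.

2: Let $F_0=K\nu-1$, so that $\nu_{F_0}\equiv1/K$. Consider the points $\mu=j/(Kk)\in(0,M]$, where $j$ and $k\leq K$ are positive integers. Their number is $MK\sum_{k\leq K}\varphi(k)=\Omega(MK^3)$. For each such $\mu$ and each sign, choose $l\in(2K,3K]$ with $l\equiv\mp j\pmod K$, and put $a=-(l\pm j)/K$. The form
\[
\phi_\mu^\pm=a\pm k\lambda+l\nu
\]
has integer coefficients and vanishes at $(\mu,1/K)$. Moreover $k\leq l-1$ and $|a|\leq MK+3\leq M(l-1)$. For consecutive points $\mu<\mu'$, the function
\[
F=\max\bigl(F_0,\ \min(\phi_\mu^+,\phi_{\mu'}^-)\bigr)
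\]
is therefore computed by three chains of $O(K)$ gates and a last gate with two terms. We have $\nu_F<1/K$ on $(\mu,\mu')$ and $\nu_F=1/K$ elsewhere, as required.
\end{proof}

\section{Conclusions}

In terms of the parameters $\kappa$ and $M$ of~\cite{GS}, the level set method needs $\Theta(M\kappa^2)$ calls for the spectrum and $\Theta(M\kappa^3)$ calls for the spectral function. These are also the worst-case sizes of the two objects. Although a given $\lambda$ can now be tested in polynomial time, the existence of an eigenvalue is NP-complete.

One range is left undetermined. For square matrices, the same orders hold up to $M=2^{n^{1-\varepsilon}}$, while the numbers of components and pieces stop growing at $2^{\Theta(n)}$. We have not found their exact order in the transition between these two regimes.

\end{document}
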